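# MORITA CONTEXTS AND IDENTITIES OF SOLVABLE LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

## §0. Introduction and summary.

**(0.1) The finite basis problem.** Let $k$ be a field of characteristic zero. For a set $S$ of Lie polynomials and a Lie algebra $L$, let $S(L)$ be the ideal generated by the values of $S$ on $L$. Such ideals are called *verbal*. Specht's problem asks whether $S$ can always be replaced by a finite subset. For associative algebras Kemer [Ke] proved that it can. For Lie algebras this is false in positive characteristic [VL], [D1], and open in characteristic zero ([D2], Problem 8.9). The main known cases are algebras with nilpotent commutator ideal [Kr], abelian extensions of algebras of nilpotency class two [V], and finite-dimensional algebras [I].

The *local* Specht problem asks whether the verbal ideals of a finitely generated algebra satisfy the ascending chain condition (ACC). For a metabelian algebra all ideals do, by Hilbert's basis theorem. At derived length three this argument stops. The last derived ideal is then a module over the enveloping algebra of a metabelian algebra, which is in general not noetherian.

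In this note we solve the local problem for derived length three. We deduce it from a theorem that does not assume finite generation. Write $\gamma_c$ for the $c$-th term of the lower central series. For a finite-dimensional Lie algebra $\mathfrak a$, let $\mathcal K(\mathfrak a,c)$ be the class of all Lie algebras $L$ with an ideal $N$ such that $L/N$ is a quotient of $\mathfrak a$ and $\gamma_c([N,N])=0$.

**(0.1.1) Theorem.** *Every set $S$ of Lie polynomials has a finite subset $S_0$ such that $S(L)=S_0(L)$ for all $L$ in $\mathcal K(\mathfrak a,c)$.*

The case $\mathfrak a=0$ is Krasil'nikov's theorem [Kr]. Now let $\mathcal V(c,e)$ be the variety of algebras in which $N=\gamma_{e+1}(L)$ satisfies $\gamma_c([N,N])=0$. Thus $\mathcal V(2,1)$ consists of the solvable algebras of derived length at most three.

**(0.1.2) Corollary.** *(a) Every finitely generated algebra in $\mathcal V(c,e)$ satisfies ACC on verbal ideals.*

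*(b) Every subvariety of $\mathcal V(c,e)$ defined in it by identities in a bounded number of variables is finitely based.*

To our knowledge both statements are new already for $\mathcal V(2,1)$. We do not solve the general Specht problem. In particular, we do not remove the bound on the number of variables in (b).

**(0.2) The method.** We use the language of Kapranov and Manin [KM], two of whose ideas have analogues here. The first is that a right module over an operad can be evaluated to give a module over a Lie algebra, compatibly with tensor products. The second is that a module and its dual carry structures back and forth between an operad and an endomorphism operad. The operads needed here are concentrated in arity one. The argument has three steps.

(i) We reverse the evaluation. A derivation acts on all factors of a tensor at once. We show that a subspace stable under enough derivations comes from a right submodule, in which the factors are acted upon separately. Morita equivalence with a matrix operad then makes the number of free generators irrelevant.

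(ii) For a presentation $L=F/R$, the relation module $K=R/[R,R]$ and its Fox derivatives form a Morita context. It is not an equivalence, but its defect lies in a second homology group. This reduces the chain condition in $F/\gamma_c(R)$ to a chain condition in the commutative algebras $\operatorname{Sym}(L^{\oplus s})$, in any rank.

(iii) We prove the commutative statement for the free abelian extension of a finite-dimensional algebra. For this we choose a presentation in which substitutions give $K$ a second module structure.

Higman's lemma was first applied to identities by Cohen [C]. The averaging in (i) follows Sam [S], and Theorem (1.4.2) is a variant of his noetherianity theorem. Operads were used to prove noetherianity over Lie algebras of derivations in [SST]. See [FKK] for related results and their connection with the Specht property. The construction in (2.2) resembles the covers of Billig and Futorny [BF].

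**(0.3) Plan of the paper.** Sections 1, 2 and 3 carry out the three steps in turn. The theorem and its corollary are proved in (3.3), together with a version for identities of representations.

## §1. Right modules and a basis theorem.

**(1.1) Conventions.** A vector space is *noetherian* for a family of operators if the subspaces stable under the family satisfy ACC. This property passes to subquotients and extensions.

Let $E$ be an associative algebra with unit. Regard $E^{op}$ as an operad concentrated in arity one. A right module over it is a sequence of spaces $M(n)$ with compatible actions of $\mathbf S_n$ and $E^{\otimes n}$. Its evaluation is $\underline M=\bigoplus_n M(n)_{\mathbf S_n}$. As in [KM], (1.7.3), an element $a\in E$ acts on the evaluation by
$$a^{(n)}=\sum_{i=1}^n 1\otimes\dots\otimes a\otimes\dots\otimes 1 ,$$
where $a$ stands in the $i$-th place.

For a left $E$-module $Q$, the sequence $T_Q=\{Q^{\otimes n}\}$ is a commutative algebra in the category of right modules. Its evaluation is $\operatorname{Sym}Q$, on which $a$ acts by the derivation $D_a$ extending its action on $Q$. An *ideal* of $T_Q$ is a sequence of subspaces $I(n)\subset Q^{\otimes n}$, stable under $\mathbf S_n$ and $E^{\otimes n}$, such that $I(n)\otimes Q\subset I(n+1)$.

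**(1.2) Reversing the evaluation.** Let $p:Q^{\otimes n}\to\operatorname{Sym}^nQ$ be the projection. We use $p$ to identify symmetric tensors with $\operatorname{Sym}^nQ$.

**(1.2.1) Proposition.** *(a) If $N\subset\operatorname{Sym}^nQ$ is stable under all $D_a$, then $p(E^{\otimes n}N)=N$.*

*(b) Let $J\subset\operatorname{Sym}Q$ be a graded ideal stable under all $D_a$. Let $\widetilde J$ be the ideal of $T_Q$ generated by the spaces $J_n$. Then $p(\widetilde J(n))=J_n$.*

**Proof.** (a) The algebra $(E^{\otimes n})^{\mathbf S_n}$ is spanned by the elements $s(a_1,\dots,a_m)$, defined as the sum over all ways of putting $a_1,\dots,a_m$ in distinct places and $1$ elsewhere. The difference
$$s(a_1,\dots,a_m)-a_1^{(n)}s(a_2,\dots,a_m)$$
is a combination of such elements with $m-1$ arguments. Hence the $a^{(n)}$ generate this algebra.

Let $b\in E^{\otimes n}$, and let $\bar b$ be its average over $\mathbf S_n$. For a symmetric tensor $x\in N$ we get $p(bx)=p(\bar bx)\in N$.

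(b) The space $\widetilde J(n)$ is spanned by the $\mathbf S_n$-translates of $(E^{\otimes m}J_m)\otimes Q^{\otimes(n-m)}$, for $m\le n$. By (a), its image is $\sum_m J_m\operatorname{Sym}^{n-m}Q=J_n$. ∎

**(1.3) Leading words.** For enveloping algebras of finite-dimensional Lie algebras, the ideals of $T_Q$ can be treated by a Gröbner argument.

**(1.3.1) Proposition.** *Let $E=U(\mathfrak a)$ with $\dim\mathfrak a=d<\infty$, and let $Q$ be a finitely generated $E$-module. Then the ideals of $T_Q$ satisfy ACC.*

**Proof.** Taking preimages, we may assume $Q=E^{\oplus m}$. By the Poincaré–Birkhoff–Witt (PBW) theorem, $Q$ has a basis of *letters* $(\alpha,i)\in\mathbb N^d\times\{1,\dots,m\}$. Words of length $n$ form a basis of $Q^{\otimes n}$.

Order letters lexicographically. Order words of a given length first by total PBW degree and then lexicographically. This is a well-ordering.

For an ideal $I$, let $\operatorname{in}(I)$ be the set of leading words of its nonzero elements. This set is closed under two operations.

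First, we may insert any letter at any place. Indeed, $I$ is closed under such insertions, and they preserve the order.

Second, we may add any $\beta\in\mathbb N^d$ to the exponent of any letter. Indeed, multiplication by a PBW monomial in one factor adds exponents, up to terms of smaller total degree, and adding exponents preserves the order.

By Dickson's lemma, the letters are well-quasi-ordered by the relation "$i=i'$ and $\alpha\le\alpha'$ componentwise". Higman's lemma [H] says that finite words over a well-quasi-ordered alphabet are well-quasi-ordered by embedding. So the sets of words closed under our two operations satisfy ACC. Finally, if $I\subset I'$ and $\operatorname{in}(I)=\operatorname{in}(I')$, then $I=I'$, by induction on the leading word. ∎

**(1.4) Matrix units.** Let $X$ have basis $x_1,x_2,\dots$. Suppose that an $E$-module $Q$ decomposes, as a vector space, as
$$Q=W\oplus(P\otimes X).$$
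Suppose also that $E$ contains elements $e_{ij}$ which kill $W$ and send $v\otimes x_l$ to $\delta_{jl}\,v\otimes x_i$. Put $Q'=W\oplus(P\otimes x_1)$. We need the following form of Morita equivalence.

**(1.4.1) Lemma.** *Every $E^{\otimes n}$-submodule $N\subset Q^{\otimes n}$ is generated by $N\cap (Q')^{\otimes n}$.*

**Proof.** An element $t\in N$ lies in $Q_r^{\otimes n}$ for some $r$, where $Q_r=W\oplus(P\otimes\langle x_1,\dots,x_r\rangle)$. Put
$$p_0=1-\sum_{i\le r}e_{ii},\quad q_0=1,\qquad p_i=e_{1i},\quad q_i=e_{i1}\quad(1\le i\le r).$$
Then $p_i(Q_r)\subset Q'$ and $\sum_{i=0}^r q_ip_i=1$. Therefore
$$t=\sum_{i_1,\dots,i_n}(q_{i_1}\otimes\dots\otimes q_{i_n})(p_{i_1}\otimes\dots\otimes p_{i_n})\,t ,$$
and each $(p_{i_1}\otimes\dots\otimes p_{i_n})t$ lies in $N\cap(Q')^{\otimes n}$. ∎

**(1.4.2) Theorem.** *In this situation, suppose there is a homomorphism $U(\mathfrak a)\to E$, with $\dim\mathfrak a<\infty$, for which $Q'$ is a finitely generated $U(\mathfrak a)$-submodule of $Q$. Then the graded ideals of $\operatorname{Sym}Q$ stable under all $D_a$, $a\in E$, satisfy ACC.*

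**Proof.** To such an ideal $J$ attach the sequence $\widetilde J(n)\cap(Q')^{\otimes n}$. It is an ideal of $T_{Q'}$ over $U(\mathfrak a)$. This assignment preserves inclusions, and it is injective by (1.4.1) and (1.2.1)(b). Now apply (1.3.1). ∎

## §2. The Morita context of a relation module.

**(2.1) Presentations.** Let $F$ be the free Lie algebra on a space $V$ of any dimension, with basis $\{v_i\}$. Let $R\subset F$ be an ideal, and put
$$L=F/R,\qquad U=U(L),\qquad K=R/[R,R].$$
The adjoint action makes $K$ a left $U$-module.

Let $T=U(F)$. Its augmentation ideal $T_+$ is a free left $T$-module on the $v_i$, so $U\otimes_TT_+=U\otimes V$. We use the standard exact sequence of left $U$-modules ([HS], Ch. VII)
$$0\to K\xrightarrow{\ \iota\ }U\otimes V\to U\to k\to0. \tag{2.1.1}$$
Here $\iota(r)=1\otimes r\in U\otimes_T T_+$. Explicitly, if $r=\sum r_iv_i$ in $T$, then $\iota(r)=\sum\partial_i(r)\otimes v_i$, where $\partial_i(r)$ is the image of $r_i$ in $U$.

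Let $\mathfrak d=\mathfrak d(R)$ be the Lie algebra of derivations of $F$ preserving $R$. It acts on $L$ and on all terms of (2.1.1), compatibly with the maps. On tensor products we let it act diagonally.

The derivations with image in $R$ form an ideal $\mathfrak d_0(R)\subset\mathfrak d$. Every linear map $V\to R$ extends to such a derivation.

For any derivation $\delta$ and any $f=\sum f_iv_i\in F$ we have $\delta f=\sum\operatorname{ad}(f_i)(\delta v_i)$, by induction on the degree of $f$. Hence $\mathfrak d_0(R)$ induces on $K$ exactly the operators
$$r\mapsto\sum_i\partial_i(r)\rho_i,\qquad \rho_i\in K\ \text{ arbitrary}. \tag{2.1.2}$$
Denote the space of these operators by $\mathfrak e$. They are $U$-linear, so $\mathfrak e$ is closed under composition. Also $[\mathfrak d,\mathfrak e]\subset\mathfrak e$. Let $E=k\oplus\mathfrak e$ be the algebra obtained by adjoining a unit.

**(2.2) The defect of the context.** The functionals $\partial_i$ pair with $K$ in two ways: into $U$ by evaluation, and into $\mathfrak e$ by (2.1.2). These pairings play the role of the two plethysms of $M$ and $M^*$ in [KM], (1.9). We now determine how much is lost in passing through both.

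Let $Y$ be a $\mathfrak d$-module with an additional family $\Omega$ of linear operators. Let $U$ act on $U\otimes Y$ by right multiplication in the first factor. Then $(U\otimes Y)\otimes_UK=K\otimes Y$.

Let $N\subset K\otimes Y$ be stable under $\mathfrak e\otimes1$, $\mathfrak d$ and $\Omega$. Define $\widehat N\subset U\otimes Y$ to be the right $U$-submodule generated by all the spaces $(\partial_i\otimes1)N$. Put $Z=(U\otimes Y)/\widehat N$, and let $\widehat NK$ be the image of $\widehat N\otimes_UK$ in $K\otimes Y$.

**(2.2.1) Proposition.** *(a) $\widehat N$ is stable under $\mathfrak d$ and $\Omega$.*

*(b) We have $\widehat NK\subset N\subset N^+$, where $N^+$ depends only on $\widehat N$, and there is an isomorphism*
$$N^+/\widehat NK\simeq H_2(L,Z)$$
*commuting with $\mathfrak d$ and $\Omega$.*

**Proof.** (a) Stability under $\Omega$ is clear. For $n\in N$ put $n_i=(\partial_i\otimes1)n$. For $\delta\in\mathfrak d$ write $\delta v_i=\sum_jt_{ij}v_j$ in $T$. Since $\iota$ is equivariant,
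$$(\delta n)_j=\delta(n_j)+\sum_in_i\bar t_{ij},$$
where the bar denotes the image in $U$. Thus $\delta(n_j)\in\widehat N$. The Leibniz rule extends this to the submodule generated by the $n_j$.

(b) For $u\in U$ and $\rho\in K$, the operator $r\mapsto\partial_i(r)u\rho$ belongs to $\mathfrak e$. It sends $n$ to $(n_iu)\rho$. This proves $\widehat NK\subset N$.

By right exactness, $(K\otimes Y)/\widehat NK=Z\otimes_UK$. Define $N^+$ by
$$N^+/\widehat NK=\ker\bigl(Z\otimes_UK\to Z\otimes_U(U\otimes V)\bigr).$$
All $n_i$ vanish in $Z$, so $N\subset N^+$. By (2.1.1) the kernel is $\operatorname{Tor}_2^U(Z,k)=H_2(L,Z)$.

This identification is natural in $Z$, so it commutes with $\Omega$. It is also natural for automorphisms of the whole set of data. Applying this to $1+\varepsilon\delta$ over $k[\varepsilon]/(\varepsilon^2)$ shows that it commutes with $\mathfrak d$. ∎

**(2.2.2) Proposition.** *Suppose that $U\otimes Y$ and $U\otimes Y\otimes L^{\otimes2}$ are noetherian for $\mathfrak d$, $\Omega$ and right multiplication in $U$. Then $K\otimes Y$ is noetherian for $\mathfrak d$, $\Omega$ and $\mathfrak e\otimes1$.*

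**Proof.** Let $N_1\subset N_2\subset\dots$ be a chain of stable subspaces. By (2.2.1)(a) the chain $\widehat N_i$ stabilizes, so we may assume that it is constant. By (2.2.1)(b), it remains to show that $H_2(L,Z)$ is noetherian for $\mathfrak d$ and $\Omega$.

Compute this group from the Chevalley–Eilenberg complex $Z\otimes\Lambda^\bullet L$. The algebra $L$ acts on the complex on the right by
$$(z\otimes\omega)*y=zy\otimes\omega-z\otimes\operatorname{ad}_y\omega .$$
By Cartan's homotopy formula, this action sends cycles to boundaries. So every subspace lying between the boundaries and the cycles is automatically stable under it.

Consequently, the subspaces of $H_2(L,Z)$ stable under $\mathfrak d$ and $\Omega$ embed, by taking preimages, into the subspaces of $U\otimes Y\otimes\Lambda^2L$ stable under $\mathfrak d$, $\Omega$ and $*$. On the latter space consider the map
$$\Phi(u\otimes\eta\otimes\omega)=(1\otimes\eta\otimes\omega)*u .$$
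It is the identity modulo terms of lower PBW degree in $U$, hence bijective. It commutes with $\mathfrak d$ and $\Omega$, and it carries right multiplication in $U$ to the action $*$. Since $\Lambda^2L$ is a direct summand of $L^{\otimes2}$, the hypothesis gives ACC. ∎

**(2.3) Reduction to commutative algebra.** We can now eliminate the factors $K$ one at a time.

**(2.3.1) Definition.** The ideal $R$ has the *Hilbert property* if, for every $s$, the ideals of $\operatorname{Sym}(L^{\oplus s})$ stable under $\mathfrak d(R)$ satisfy ACC.

**(2.3.2) Theorem.** *Suppose that $R$ has the Hilbert property. Then:*

*(a) Each space*
$$M(a,j,b)=U^{\otimes a}\otimes K^{\otimes j}\otimes L^{\otimes b}$$
*is noetherian for the family consisting of $\mathfrak d(R)$, right multiplication in each factor $U$, and the action of $\mathfrak e$ in each factor $K$.*

*(b) For every $c$, the algebra $F/\gamma_c(R)$ is a noetherian $\mathfrak d(R)$-module.*

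**Proof.** (a) We use induction on $j$, for all $a$ and $b$ at once.

Let $j=0$. The PBW filtration takes a stable subspace to a $\mathfrak d$-stable $\operatorname{Sym}(L^{\oplus a})$-submodule of $\operatorname{Sym}(L^{\oplus a})\otimes L^{\otimes b}$, and it preserves strict inclusions. This space is the part of $\operatorname{Sym}(L^{\oplus(a+b)})$ that has degree one in each of the last $b$ copies of $L$. A submodule of it is recovered by intersecting this part with the ideal it generates. So the Hilbert property gives ACC.

For $j>0$, apply (2.2.2) to $Y=M(a,j-1,b)$, with $\Omega$ the operators acting in its separate factors. The two hypotheses are the assertions for $M(a+1,j-1,b)$ and $M(a+1,j-1,b+2)$.

(b) The quotient $F/R=M(0,0,1)$ is noetherian by (a). The iterated bracket is an equivariant surjection $K^{\otimes j}\to\gamma_j(R)/\gamma_{j+1}(R)$. It therefore suffices to prove that $K^{\otimes j}$ is noetherian for $\mathfrak d$ alone.

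Put $Q=K^{\oplus j}$. Then $K^{\otimes j}$ is a direct summand of $\operatorname{Sym}^jQ$, so we may work with the latter. A $\mathfrak d$-submodule $N\subset\operatorname{Sym}^jQ$ is stable under $D_a$ for all $a\in E$. Indeed, the elements of $\mathfrak e$ are induced by elements of $\mathfrak d$, and $D_1$ acts as the scalar $j$.

By (1.2.1)(a), $N$ is determined by $E^{\otimes j}N\subset Q^{\otimes j}$. This subspace is $\mathfrak d$-stable because $[\mathfrak d,\mathfrak e]\subset\mathfrak e$. Finally, $Q^{\otimes j}$ is a finite direct sum of copies of $M(0,j,0)$, which is noetherian by (a). ∎

**(2.3.3) Remark.** Let $V$ have countable dimension, and let $R$ be a term of the derived series of $F$. Then (b) reduces the Specht problem for solvable algebras of length $\ell+1$ to the Hilbert property for the free solvable algebra of length $\ell$. We do not establish this property in infinite rank for $\ell\ge2$.

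## §3. Extensions of a finite-dimensional algebra.

**(3.1) A second action on the relation module.** Fix a finite-dimensional Lie algebra $\mathfrak a$. Take
$$V=\mathfrak a\oplus X,$$
where $X$ has basis $x_1,x_2,\dots$. Let $R$ be the kernel of the homomorphism $F\to\mathfrak a$ that is the identity on $\mathfrak a\subset V$ and zero on $X$.

We use the notation of (2.1) for this presentation, so that $U=U(\mathfrak a)$. By (2.1.1),
$$K=K_0\oplus(U\otimes X),\qquad K_0=\ker(U\otimes\mathfrak a\to U).$$

**(3.1.1) Proposition.** *(a) The space $\mathfrak e$ contains operators $e_{ij}$ which kill $K_0$ and send $u\otimes x_l$ to $\delta_{jl}\,u\otimes x_i$.*

*(b) There is a homomorphism $\theta:U\to E$ with $\theta(\mathfrak a)\subset\mathfrak e$, for which $K_0\oplus(U\otimes x_1)$ is a finitely generated submodule of $K$.*

**Proof.** (a) Use the derivation that sends $x_j$ to $x_i\in R$ and kills the other generators.

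(b) For $y\in\mathfrak a$, write $\hat y$ for the corresponding generator of $F$. Let $\lambda_y$ be the linear operator on $V$ equal to $\operatorname{ad}y$ on $\mathfrak a$ and to zero on $X$, and extend it to a derivation of $F$.

Both $\lambda_y$ and $\operatorname{ad}\hat y$ induce $\operatorname{ad}y$ on $F/R=\mathfrak a$. So their difference lies in $\mathfrak d_0(R)$. Let $\theta_y\in\mathfrak e$ be the operator that $\lambda_y-\operatorname{ad}\hat y$ induces on $K$.

Let $\iota(r)=\sum u_i\otimes v_i$. Then
$$\iota([\hat y,r])=\sum yu_i\otimes v_i,\qquad \iota(\lambda_yr)=\sum\bigl((yu_i-u_iy)\otimes v_i+u_i\otimes\lambda_yv_i\bigr).$$
Hence $\theta_y$ is the restriction to $K$ of the operator
$$u\otimes v\mapsto-uy\otimes v+u\otimes\lambda_yv. \tag{3.1.2}$$
This formula is a tensor product of two representations of $\mathfrak a$. So $y\mapsto\theta_y$ extends to a homomorphism $U\to E$.

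The action (3.1.2) preserves $K$, $U\otimes\mathfrak a$ and $U\otimes x_1$, and therefore also $K_0$. By induction on the PBW degree, $U\otimes(\mathfrak a\oplus kx_1)$ is generated under it by the finite-dimensional space $1\otimes(\mathfrak a\oplus kx_1)$. Since $U$ is noetherian, the submodule $K_0\oplus(U\otimes x_1)$ is finitely generated. ∎

**(3.2) The Hilbert property.** Put $G=F/[R,R]$. This is an extension of $\mathfrak a$ by the abelian ideal $K$.

**(3.2.1) Theorem.** *The ideal $[R,R]$ has the Hilbert property.*

**Proof.** We have $\mathfrak d_0(R)\subset\mathfrak d([R,R])$. So it is enough to prove ACC for the ideals of $\operatorname{Sym}(G^{\oplus s})$ stable under $\mathfrak d_0(R)$.

Split $G=\mathfrak a\oplus K$ as a vector space. An element $\delta\in\mathfrak d_0(R)$ acts on $G$ as $e+\delta'$. Here $e\in\mathfrak e$ is extended by zero on $\mathfrak a$, while $\delta'$ maps $\mathfrak a$ to $K$ and kills $K$. Every $e\in\mathfrak e$ occurs in this way.

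Give $\operatorname{Sym}(G^{\oplus s})$ the bigrading $(n,j)$, where $n$ is the total degree and $j\le n$ is the degree in $K^{\oplus s}$. Declare
$$(n,j)<(n',j')\quad\text{if } n<n',\ \text{ or if } n=n' \text{ and } j>j'.$$
This is a well-ordering compatible with addition.

For a stable ideal $J$, let $\operatorname{in}(J)$ be the span of the highest bihomogeneous components of its elements. It is a bigraded ideal, and the passage $J\mapsto\operatorname{in}(J)$ preserves strict inclusions. The derivation $D_e$ preserves the bidegree, while the derivation extending $\delta'$ lowers it in our order. So $\operatorname{in}(J)$ is stable under $D_e$ for all $e\in\mathfrak e$. Being graded, it is also stable under $D_1$.

Now regard $Q=(\mathfrak a\oplus K)^{\oplus s}$ as an $E$-module, with $\mathfrak e$ acting by zero on the copies of $\mathfrak a$. It has the form considered in (1.4), with
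$$W=(\mathfrak a\oplus K_0)^{\oplus s},\qquad P=U^{\oplus s}.$$
By (3.1.1), the hypotheses of (1.4.2) hold. Hence the ideals $\operatorname{in}(J)$ satisfy ACC, and so do the ideals $J$. ∎

**(3.3) Identities.** First note that a verbal ideal $S(F)$ is stable under every derivation $\delta$ of $F$. Indeed, $\delta(f(u_1,\dots,u_m))$ is the coefficient of $t$ in $f(u_1+t\delta u_1,\dots,u_m+t\delta u_m)$, and $k$ is infinite.

**Proof of Theorem (0.1.1).** By (3.2.1), Theorem (2.3.2)(b) applies to the ideal $[R,R]$. So the images of verbal ideals in $F/\gamma_c([R,R])$ satisfy ACC. Choose a finite subset $S_0\subset S$ with
$$S(F)\subset S_0(F)+\gamma_c([R,R]). \tag{3.3.1}$$

Let $L\in\mathcal K(\mathfrak a,c)$, with its ideal $N$, and let $u_1,\dots,u_m\in L$. Lift the surjection $\mathfrak a\to L/N$ to a linear map $\sigma:\mathfrak a\to L$. Write $u_i=\sigma(y_i)+n_i$ with $y_i\in\mathfrak a$ and $n_i\in N$.

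Define $\varphi:F\to L$ to be $\sigma$ on $\mathfrak a\subset V$, to send $x_i$ to $n_i$ for $i\le m$, and to kill the remaining $x_i$. The composite $F\to L\to L/N$ factors through $F\to\mathfrak a$, as one checks on generators. Thus $\varphi(R)\subset N$, and $\varphi$ kills $\gamma_c([R,R])$.

The image of $\varphi$ contains all the $u_i$. So for $f\in S$, formula (3.3.1) gives
$$f(u_1,\dots,u_m)\in\varphi(S(F))\subset\varphi(S_0(F))\subset S_0(L).$$
Hence $S(L)=S_0(L)$. ∎

**Proof of Corollary (0.1.2).** (a) Let $L\in\mathcal V(c,e)$ have $n$ generators. Then $L\in\mathcal K(\mathfrak a,c)$, where $\mathfrak a$ is the free nilpotent algebra of rank $n$ and class $e$. Given an ascending chain of verbal ideals $S_i(L)$, apply (0.1.1) to $S=\bigcup S_i$. The finite subset $S_0$ lies in $S_1\cup\dots\cup S_r$ for some $r$, so the chain is constant from the $r$-th term on.

(b) Suppose that all polynomials of $S$ involve only $n$ fixed variables. Apply (0.1.1) to the free algebra of rank $n$ in $\mathcal V(c,e)$. It shows that each $f\in S$ is a consequence of $S_0$ and the identities of $\mathcal V(c,e)$. The latter variety is defined by a single multilinear identity. ∎

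The same argument applies to identities of representations. For a set $S$ of associative polynomials, let $S[L]$ be the two-sided ideal of $U(L)$ generated by the values of $S$ on elements of $L$.

**(3.3.2) Theorem.** *Every set $S$ of associative polynomials has a finite subset $S_0$ such that $S[L]=S_0[L]$ for every Lie algebra $L$ with an abelian ideal $N$ for which $L/N$ is a quotient of $\mathfrak a$.*

**Proof.** The ideals $S[G]\subset U(G)$ are stable under the derivations of $G$, by the argument at the beginning of (3.3). They satisfy ACC by (3.2.1) and the case $M(1,0,0)$ of (2.3.2)(a). Choose a finite $S_0$ with $S[G]=S_0[G]$. The homomorphisms $\varphi$ constructed above now factor through $G$, and they carry this equality to $L$. ∎
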